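\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convergence of route flows in congestion games:\\
the Smith and the Brown--von Neumann--Nash dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be the vector of route flows of a congestion game with continuous nondecreasing link costs, and let $c_i(x)$ be the cost of route $i$. The Smith dynamics is the equation
$$
\dot x_i=\sum_j x_j\,[c_j-c_i]_+-x_i\sum_j\,[c_i-c_j]_+\ ,
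$$
where $j$ runs over the alternatives to $i$. Its solutions are known to approach the polytope of Wardrop equilibria. We prove that each of them converges to a {\bf single} equilibrium, and that its length is bounded by a constant independent of the cost functions. We obtain rates for polynomial costs, and convergence for strongly monotone costs which have no potential. We also show that the Brown--von Neumann--Nash dynamics can fail to converge, on an open set of initial flows, in a congestion game with four links and $C^\infty$ costs.
\end{abstract}

\section{Introduction.}

Let a finite set of routes be divided into classes, one for each origin--destination pair, and write $i\sim j$ when two routes lie in the same class. Given a vector $x$ of route flows, each link has a cost which is a nondecreasing function of its load, and the cost $c_i(x)$ of a route is the sum of the costs of its links. The flow $x$ is a Wardrop equilibrium \cite{W} if only the cheapest routes of each class are used. To explain how drivers may arrive at such a state, Smith proposed in \cite{S84} the equation
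\begin{equation}\label{smith}
\dot x_i=\sum_{j\sim i}x_j\,[c_j(x)-c_i(x)]_+-x_i\sum_{j\sim i}\,[c_i(x)-c_j(x)]_+\ .
\end{equation}
It has become a basic model of day-to-day traffic assignment and of evolutionary game theory. An older model, which goes back to Brown and von Neumann \cite{BvN}, is the Brown--von Neumann--Nash (BNN) dynamics
\begin{equation}\label{bnn}
\dot x_i=d_p\,[\bar c_p(x)-c_i(x)]_+-x_i\sum_{j\sim i}\,[\bar c_p(x)-c_j(x)]_+\ ,
\end{equation}
where $d_p$ and $\bar c_p$ are the demand and the mean cost of the class $p$ of $i$.

Smith showed that, for smooth monotone costs, the solutions of \eqref{smith} approach the {\bf set} of equilibria. Theorems of the same kind, for one or both equations, were obtained by Hofbauer \cite{H}, Sandholm \cite{Sa}, Hofbauer and Sandholm \cite{HS}, and Yang and Zhang \cite{YZ}. However, a network usually has many more routes than links. Its equilibria then form a polytope which may have large dimension, even when all link costs increase strictly. These theorems leave open whether the route flows settle down or keep drifting along that polytope, and we know of no answer in the literature for either equation. For the projection dynamics and the replicator dynamics the answer is known \cite{Br,ABB}, because the Euclidean distance, respectively the relative entropy, to every equilibrium decreases. No such family of functions is known for \eqref{smith} or \eqref{bnn}.

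We answer the question for both equations, and the two answers differ. For {\bf all} continuous nondecreasing link costs, every solution of \eqref{smith} converges to one equilibrium. Moreover, if there are $n$ routes, $m$ links and total demand $d$, then
\begin{equation}\label{length}
\int_0^\infty\|\dot x(t)\|_1\,dt\ \le\ 8\sqrt\kappa\;n^2(m+n)^2\,d\ ,
\end{equation}
where $\kappa$ depends only on the link--route incidence matrix (Theorem \ref{conv}). On the other hand, there is a game with four links and $C^\infty$ nondecreasing costs in which an open set of solutions of \eqref{bnn} have no limit (Theorem \ref{counter}).

Let us indicate the method. The Beckmann potential \cite{BMW} decreases along \eqref{smith} and brings the solution close to the set of rest points. What has to be shown is that the attraction towards this set controls the motion along it. Linearization does not suffice: the costs may be flat or not differentiable, and the vector field degenerates as a route empties. We follow instead the scheme of \L ojasiewicz \cite{L} and Kurdyka \cite{K}, in which a gradient inequality gives a bound on length. Their inequalities require analytic or definable functions. They can fail for smooth convex functions \cite{BDLM}, for which several descent methods do not converge \cite{BP}. Our main tool, Theorem \ref{key}, is an inequality of this type which holds for every Beckmann potential, with a weight that accounts for the emptying of routes. Its proof is combinatorial. We split the difference between a flow and an equilibrium into elementary vectors in the sense of Rockafellar \cite{R}, along which the contributions of different links cannot cancel. Such decompositions are a familiar tool in separable convex optimization (see, for instance, \cite{KM}).

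Section 2 fixes the notation and recalls the facts we need. In section 3 we state Theorem \ref{key} and deduce the convergence of the Smith dynamics, together with rates and a discrete time version. Section 4 treats interacting links and gives the example for the BNN dynamics. Theorem \ref{key} is proved in section 5.

\section{Preliminaries.}

We write $[s]_+=\max\{s,0\}$. The Euclidean inner product and norm are $\ip{\cdot}{\cdot}$ and $|\cdot|$. The letter $C$ stands for a positive constant, independent of time, which may change from line to line.

\subsection{Congestion games}

The set $\{1,\dots,n\}$ of routes is partitioned into classes $I_p$, with demands $d_p>0$ and total demand $d=\sum_pd_p$. The set of flows and its tangent space are
$$
X=\Big\{x\in\R^n_+:\sum_{i\in I_p}x_i=d_p\ \text{ for all }p\Big\},\qquad
TX=\Big\{\xi\in\R^n:\sum_{i\in I_p}\xi_i=0\ \text{ for all }p\Big\}.
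$$
Let $A\in\{0,1\}^{m\times n}$ be the link--route incidence matrix, so that $v=Ax$ is the vector of link loads. A continuous map $\ell:AX\to\R^m$ gives the link costs, and $c(x)=A^T\ell(Ax)$ gives the route costs.

\begin{defn}
The \emph{gap} of route $i$ is $g_i(x)=c_i(x)-\min_{j\sim i}c_j(x)$. A flow $x$ is an \emph{equilibrium} if $x_i\,g_i(x)=0$ for all $i$. For $\theta\in(0,1)$ we put
$$
R_\theta(x)=\max_i\ x_i^{\theta}\,g_i(x)\ .
$$
\end{defn}

\noindent Equilibria exist for every continuous $\ell$ (see \cite{S79}). Note that
\begin{equation}\label{gap}
\ip{c(x)}{\xi}=\sum_i g_i(x)\,\xi_i\qquad\text{for every }\xi\in TX .
\end{equation}
In particular, $\ip{c(x^*)}{x-x^*}\ge0$ if $x^*$ is an equilibrium and $x\in X$.

\begin{defn}
We speak of a \emph{congestion game} when each $\ell_e$ is a continuous nondecreasing function on $[0,d]$ of the single variable $v_e$. In that case we set
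$$
f(x)=\sum_{e=1}^m\int_0^{(Ax)_e}\ell_e(s)\,ds\qquad\text{and}\qquad E(x)=f(x)-\min_Xf\ .
$$
\end{defn}

\noindent The potential $f$ is convex and of class $C^1$, with gradient $c$. Hence the equilibria are exactly the zeros of $E$.

\subsection{The Smith dynamics}

We allow the switching rate to be any power $q>0$ of the saving. Let
$$
F_i(x)=\sum_{j\sim i}x_j\,[c_j-c_i]_+^q-x_i\sum_{j\sim i}\,[c_i-c_j]_+^q
\qquad\text{and}\qquad
D(x)=\sum_{i\sim j}x_i\,[c_i-c_j]_+^{q+1},
$$
where the last sum is over ordered pairs. Eq. \eqref{smith} is the case $q=1$. A \emph{trajectory} is a $C^1$ solution $x:[0,\infty)\to X$ of $\dot x=F(x)$. Since $F$ is continuous, takes values in $TX$, and satisfies $F_i\ge0$ where $x_i=0$, at least one trajectory starts at each point of $X$. We do not need it to be unique.

\begin{lem}\label{basic}
Let $\theta=1/(q+1)$. For every $x\in X$:
\begin{enumerate}
\item $\ip{y}{F(x)}=\sum_{i\sim j}x_i\,[c_i-c_j]_+^q\,(y_j-y_i)$ for all $y\in\R^n$. In particular, $\ip{c(x)}{F(x)}=-D(x)$.
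\item $\|F(x)\|_1\le2(nd)^\theta D(x)^{1-\theta}$.
\item $R_\theta(x)\le D(x)^\theta$, and $D(x)=0$ if and only if $x$ is an equilibrium.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 follows by exchanging $i$ and $j$ in the first sum of $F_i$. For item 2, start from $\|F\|_1\le2\sum_{i\sim j}x_i[c_i-c_j]_+^q$ and apply H\"older's inequality, using $\sum_{i\sim j}x_i\le nd$. Item 3 follows from $\sum_ix_ig_i^{q+1}\le D\le n\sum_ix_ig_i^{q+1}$.
\end{proof}

\subsection{Elementary vectors}

A nonzero vector of a subspace $\mathcal L\subseteq\R^M$ is \emph{elementary} if its support is minimal among the supports of the nonzero vectors of $\mathcal L$. Up to scalar multiples there are finitely many of them. We say that $\zeta$ \emph{conforms} to $z$ if $\zeta_kz_k>0$ whenever $\zeta_k\ne0$.

\begin{thm}[Rockafellar \cite{R}]\label{rock}
Every nonzero $z\in\mathcal L$ is a sum of at most $\dim\mathcal L$ elementary vectors of $\mathcal L$ which conform to $z$.
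\end{thm}

\noindent There is no cancellation in such a sum, so each summand $\zeta$ satisfies $|\zeta_k|\le|z_k|$ for all $k$.

\begin{defn}
Put $M=m+n$ and $\mathcal L=\{(A\xi,\xi):\xi\in TX\}\subseteq\R^M$. The coordinates of $\R^M$ are indexed by the links and the routes. Let $\kappa$ be the largest ratio between the moduli of two nonzero coordinates of an elementary vector of $\mathcal L$, with $\kappa=1$ if $\mathcal L=\{0\}$.
\end{defn}

\noindent The number $\kappa$ is the circuit imbalance of $\mathcal L$ (see \cite{ENV}). It involves neither the costs nor the demands. Note also that $\dim\mathcal L\le n$.

\section{Convergence}

A congestion game is fixed throughout this section.

\subsection{The main inequality}

All the results of the section rest on the next theorem. We draw its consequences first and prove it at the end of the paper.

\begin{thm}\label{key}
Let $\theta\in(0,1)$. There is a nonincreasing function $\omega:(0,\infty)\to[0,\infty)$ with the following properties:
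\begin{enumerate}
\item $\omega(E(x))\,R_\theta(x)\ge1$ for every $x\in X$ with $E(x)>0$.
\item $\displaystyle\int_0^\infty\omega(u)\,du\le\frac{2}{1-\theta}\;n^{1+\theta}M^2(\kappa d)^{1-\theta}$.
\item Let $r\ge1$ and $\mu>0$. Suppose that each $\ell_e$ either is constant or satisfies
\begin{equation}\label{growth}
|\ell_e(a)-\ell_e(b)|\ge\mu\,|a-b|^r\qquad\text{for }a,b\in[0,d].
\end{equation}
Then $\omega(u)\le C\,u^{\alpha-1}$, where $\alpha=(1-\theta)/(r+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
It is given in section \ref{proof}.
\end{proof}

\subsection{Convergence of the Smith dynamics}

\begin{thm}\label{conv}
Let $q>0$ and $\theta=1/(q+1)$. Every trajectory converges to an equilibrium $x_\infty$, and
$$
\int_0^\infty\|\dot x(t)\|_1\,dt\le\frac{4}{1-\theta}\;\kappa^{1-\theta}\,n^{1+2\theta}M^2\,d\ .
$$
For $q=1$ this is Eq. \eqref{length}.
\end{thm}

\begin{proof}
If $E(x)>0$, then $D(x)^{-\theta}\le R_\theta(x)^{-1}\le\omega(E(x))$ by Lemma \ref{basic} and Theorem \ref{key}. Hence item 2 of Lemma \ref{basic} gives
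\begin{equation}\label{speed}
\|F(x)\|_1\le2(nd)^\theta\,\omega(E(x))\,D(x)\ .
\end{equation}
If $E(x)=0$, then $F(x)=0$. Along a trajectory we have $\frac{d}{dt}E(x(t))=-D(x(t))$. The substitution $u=E(x(s))$ therefore yields
\begin{equation}\label{tail}
\int_t^\infty\|\dot x(s)\|_1\,ds\le2(nd)^\theta\int_0^{E(x(t))}\omega(u)\,du\qquad\text{for every }t\ge0 .
\end{equation}
Item 2 of Theorem \ref{key} now gives the stated bound, so the limit $x_\infty$ exists. Since $D$ is continuous and $\int_0^\infty D(x(t))\,dt\le E(x(0))$, we get $D(x_\infty)=0$.
\end{proof}

\subsection{Rates, the limit map and discrete time}

From now on $q=1$ and $\theta=1/2$. A nonconstant nondecreasing polynomial of degree at most $r$ satisfies \eqref{growth} for some $\mu>0$. So the next result covers the polynomial costs commonly used in traffic assignment.

\begin{cor}
If each $\ell_e$ is constant or satisfies \eqref{growth}, then every trajectory satisfies $\|x(t)-x_\infty\|_1=O(t^{-1/(2r)})$.
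\end{cor}

\begin{proof}
Here $\alpha=1/(2r+2)$. As long as $E>0$,
$$
-\dot E=D\ge R_{1/2}^2\ge\omega(E)^{-2}\ge C^{-1}E^{\,1+r/(r+1)} .
$$
Thus $E(x(t))=O(t^{-(r+1)/r})$. By Eq. \eqref{tail}, $\|x(t)-x_\infty\|_1\le C\,E(x(t))^\alpha$.
\end{proof}

\begin{cor}
Suppose that the link costs are Lipschitz. Then $x(t)\to x_\infty$ uniformly with respect to $x(0)\in X$, and $x(0)\mapsto x_\infty$ is a continuous retraction of $X$ onto the set of equilibria.
\end{cor}

\begin{proof}
Now $F$ is Lipschitz, so $x(t)$ is a continuous function of $x(0)$, and equilibria stay fixed. The functions $x(0)\mapsto E(x(t))$ decrease to $0$, uniformly by Dini's theorem. Hence the right side of Eq. \eqref{tail} tends to $0$ uniformly.
\end{proof}

\begin{cor}
Suppose that $\|c(x)-c(y)\|_\infty\le L\|x-y\|_1$ on $X$. Let $h>0$ satisfy $4Lnd\,h\le1$, and $nh\,g_i(x)\le1$ for all $i$ and all $x\in X$. Then, for every $x^0\in X$, the sequence $x^{k+1}=x^k+hF(x^k)$ converges to an equilibrium, and
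$$
\sum_{k\ge0}\|x^{k+1}-x^k\|_1\le16\sqrt\kappa\;n^2M^2\,d\ .
$$
\end{cor}

\begin{proof}
The second condition on $h$ keeps the sequence in $X$. Put $E_k=E(x^k)$. By Lemma \ref{basic},
$$
E_k-E_{k+1}\ge hD(x^k)-\tfrac12Lh^2\|F(x^k)\|_1^2\ge\tfrac12\,hD(x^k)\ .
$$
Since $\omega$ is nonincreasing, Eq. \eqref{speed} gives $\|x^{k+1}-x^k\|_1\le4\sqrt{nd}\int_{E_{k+1}}^{E_k}\omega$. Summing over $k$ proves the bound. The limit is an equilibrium because $\sum_kD(x^k)<\infty$.
\end{proof}

\section{Other costs and other dynamics}

\subsection{Interacting links.}

Smith \cite{S84} allowed the cost of a link to depend on the loads of other links, as happens at junctions. In general there is then no potential. In this subsection we assume only that $\ell:AX\to\R^m$ is Lipschitz and that, for some $\mu>0$,
\begin{equation}\label{strong}
\ip{\ell(v)-\ell(v')}{v-v'}\ge\mu\,|v-v'|^2\qquad\text{for }v,v'\in AX .
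\end{equation}
This determines the equilibrium loads, but not the equilibrium route flows. Fix an equilibrium $x^*$ and put $v^*=Ax^*$. We begin with an error bound, in the spirit of those of Luo and Tseng \cite{LT}.

\begin{lem}\label{error}
For every $x\in X$ we have $\mu^2\,|Ax-v^*|^3\le\kappa\,n^4D(x)$.
\end{lem}

\begin{proof}
Let $\rho=|Ax-v^*|$, which we may assume positive. By Eq. \eqref{strong},
$$
\mu\rho^2\le\ip{c(x)-c(x^*)}{x-x^*}\le\ip{c(x)}{x-x^*}\ .
$$
Decompose $(Ax-v^*,\,x-x^*)\in\mathcal L$ as in Theorem \ref{rock}, and let $(A\xi,\xi)$ be one of the summands. If $A\xi=0$, then $\ip{c(x)}{\xi}=0$. Otherwise some $(A\xi)_e$ is nonzero and has modulus at most $\rho$, so $|\xi_i|\le\kappa\rho$ for all $i$. Also $[\xi_i]_+\le[x_i-x_i^*]_+\le x_i$. Hence $[\xi_i]_+\le\sqrt{\kappa\rho\,x_i}$, and Eq. \eqref{gap} gives
$$
\ip{c(x)}{\xi}\le n\sqrt{\kappa\rho}\;R_{1/2}(x)\le n\sqrt{\kappa\rho\,D(x)}\ .
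$$
There are at most $n$ summands, so $\mu\rho^2\le n^2\sqrt{\kappa\rho\,D(x)}$.
\end{proof}

\begin{thm}\label{asym}
If $\ell$ is Lipschitz and satisfies \eqref{strong}, then every solution of \eqref{smith} in $X$ has finite length and converges to an equilibrium $x_\infty$. Moreover,
$$
\|x(t)-x_\infty\|_1=O(t^{-1/2})\qquad\text{and}\qquad|Ax(t)-v^*|=O(t^{-1})\ .
$$
\end{thm}

\begin{proof}
The first step is Smith's computation \cite{S84} of the derivative of $D$. Put $w_i=\sum_{j\sim i}[c_i-c_j]_+^2$, so that $D=\ip{w}{x}$. Along the trajectory, $c$ and $D$ are Lipschitz in $t$. By item 1 of Lemma \ref{basic}, for almost every $t$,
$$
\dot D=\ip{w}{\dot x}+2\sum_{i\sim j}x_i\,[c_i-c_j]_+(\dot c_i-\dot c_j)=\ip{w}{\dot x}-2\ip{\dot c}{\dot x}\ .
$$
Eq. \eqref{strong} implies $\ip{\dot c}{\dot x}\ge\mu|\dot v|^2$. If $i\sim j$ and $c_i>c_j$, then $w_i-w_j\ge(c_i-c_j)^2$. Therefore $\ip{w}{\dot x}\le-\sum_{i\sim j}x_i[c_i-c_j]_+^3$, and H\"older's inequality gives
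\begin{equation}\label{Ddot}
\dot D\le-(nd)^{-1/2}D^{3/2}-2\mu\,|\dot v|^2 .
\end{equation}
The first term shows that $D\to0$. By Lemma \ref{error}, $v\to v^*$, and so $c\to c(x^*)$. That term alone bounds the speed only by $O(1/t)$, which is not integrable, so we turn to the second one.

Let $B=\{i:g_i(x^*)>0\}$ and $y=\sum_{i\in B}x_i$. Each class contains a route outside $B$. There is $a>0$ such that, for large $t$, every route in $B$ costs at least $a$ more than every route of its class outside $B$. For such $t$ no flow enters $B$ from outside. Hence $\dot y\le-ay$, and $|\dot x_i|\le Cy$ for $i\in B$. By Eq. \eqref{gap}, $|\ip{c(x^*)}{\dot x}|\le Ce^{-at}$. Using Lemma \ref{error} again, we find $C_1$ and $t_0\ge1$ such that
$$
D=-\ip{\ell(v)-\ell(v^*)}{\dot v}-\ip{c(x^*)}{\dot x}\le C_1D^{1/3}\,|\dot v|+C_1e^{-at}
\qquad\text{for }t\ge t_0 .
$$
Together with Eq. \eqref{Ddot}, this gives $b>0$ such that $\dot D\le-bD^{4/3}$ at almost every $t\ge t_0$ where $D\ge2C_1e^{-at}$.

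Choose $K$ so large that $bK^{1/3}\ge3$, that $Kt_0^{-3}\ge D(x(t_0))$, and that $Kt^{-3}\ge2C_1e^{-at}$ for $t\ge t_0$. Then $D-Kt^{-3}$ is nonpositive at $t_0$ and nonincreasing wherever it is positive. So $D\le Kt^{-3}$ for all $t\ge t_0$. Lemma \ref{basic} now gives $\|\dot x\|_1=O(t^{-3/2})$ and $D(x_\infty)=0$, and Lemma \ref{error} gives the rate for the loads.
\end{proof}

\noindent Our results do not cover all the costs allowed in \cite{S84}, and we do not know the answer to the following.

\begin{quest}
Do the solutions of \eqref{smith} converge when the links interact and $\ell$ is of class $C^1$ and merely monotone, that is, when \eqref{strong} holds with $\mu=0$?
\end{quest}

\subsection{The Brown--von Neumann--Nash dynamics.}

We construct a congestion game with four links $P,Q,Z_1,Z_2$ and two classes of demand $1$. Class $p\in\{1,2\}$ has three routes, which consist of the single links $P$, $Q$ and $Z_p$. We call their flows $a_p$, $b_p$ and $z_p$.

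For $\tau\ge1$ let
$$
h_1(\tau)=3\tau\qquad\text{and}\qquad h_2(\tau)=3\tau+\tfrac12\,\tau\sin(\log\tau)\ .
$$
Then $2.5\,\tau\le h_p(\tau)\le3.5\,\tau$ and $2.29\le h_p'\le3.71$, and each higher derivative of $h_p$ is bounded. For $0<z\le1/e$ define
$$
\eps_p(z)=\exp\big(-e^{\,h_p(\log(1/z))}\big)\ .
$$
The link costs are
\begin{equation}\label{costs}
\ell_P(v)=v+0.99\ ,\qquad\ell_Q(v)=2\ ,\qquad\ell_{Z_p}(z)=2+\eps_p(z)/z\quad(0<z\le1/e).
\end{equation}
The function $\eps_p(z)/z$ has positive derivative, because $h_p'e^{h_p}>1$. The function and each of its derivatives are bounded by an expression $Cz^{-N}\exp(-z^{-2.5})$. Hence $\ell_{Z_p}$ extends to a nondecreasing $C^\infty$ function on $[0,2]$ with $\ell_{Z_p}(0)=2$. We fix such an extension. Every flow with $z_1=z_2=0$ and $a_1+a_2=1.01$ is an equilibrium.

\begin{thm}\label{counter}
In the game \eqref{costs} there is a nonempty open subset $\Omega$ of $X$ such that no solution of \eqref{bnn} starting in $\Omega$ converges. The limit set of each of these solutions is a nondegenerate segment of equilibria.
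\end{thm}

\begin{proof}
We abbreviate $\eps_p=\eps_p(z_p)$ and put
$$
s_p=2a_p-1\ ,\qquad\la=0.01-\tfrac12(s_1+s_2)\ ,\qquad\tau_p=\log(1/z_p)\ ,\qquad y_p=1/\eps_p\ .
$$
Thus $(s_1,s_2,z_1,z_2)$ are coordinates on $X$, and the cost of $P$ is $2-\la$. Let $\Omega$ be the set where, for $p=1,2$,
\begin{equation}\label{omega}
0<z_p<1/e\ ,\qquad s_p>0\ ,\qquad0<\la<\eps_p/10\ ,\qquad1/3<y_1/y_2<3\ .
\end{equation}
It is open in $X$. To see that it is nonempty, take $z_1,z_2$ small with $\eps_1=\eps_2$, and then $s_1=s_2$ slightly smaller than $0.01$.

\medskip
\noindent\emph{The equations on $\Omega$.} The mean cost of class $p$ is $\bar c_p=2+\eps_p-\la a_p$. For its routes $P$, $Q$ and $Z_p$, the differences $\bar c_p-c_i$ are
$$
\eps_p+\la(1-a_p)>0\ ,\qquad\eps_p-\la a_p>0\ ,\qquad\eps_p-\la a_p-\eps_p/z_p<0\ .
$$
The sum of their positive parts is $\Phi_p=2\eps_p-\la s_p$, and the first one equals $(\Phi_p+\la)/2$. So Eq. \eqref{bnn} gives
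\begin{equation}\label{red}
\dot\tau_p=\Phi_p\ ,\qquad\dot s_p=\la-\Phi_ps_p\ ,\qquad\dot\la=-\la+\tfrac12(\Phi_1s_1+\Phi_2s_2)\ .
\end{equation}
On $\Omega$ we have $s_1+s_2\le0.02$, so $1.99\,\eps_p\le\Phi_p\le2\eps_p$. Also $\log y_p\ge e^{2.5}>12$. From $\log\log y_p=h_p(\tau_p)$ we obtain $\dot y_p=h_p'(\tau_p)\,(\Phi_p/\eps_p)\log y_p$. Therefore
\begin{equation}\label{y}
4.5\log y_p\le\dot y_p\le7.5\log y_p\qquad\text{and}\qquad
\dot\eps_p=-\eps_p\,\dot y_p/y_p\ge-\eps_p/100\ .
\end{equation}

\noindent\emph{Invariance of $\Omega$.} Suppose that a solution starting in $\Omega$ first leaves it at a finite time $T$. Up to that time $\tau_p$ increases at a bounded rate, $\dot s_p\ge-\Phi_ps_p$ and $\dot\la\ge-\la$. Hence $0<z_p<1/e$, $s_p>0$ and $\la>0$ still hold at $T$, and so do Eqs. \eqref{red} and \eqref{y}. If $\la=\eps_p/10$ at $T$, then $\Phi_1,\Phi_2\le6\eps_p$ gives
$$
\dot\la\le-0.1\,\eps_p+0.06\,\eps_p<\dot\eps_p/10\ .
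$$
If $y_1=3y_2$ at $T$, then
$$
\dot y_1\le7.5\,(\log y_2+\log3)<13.5\log y_2\le3\dot y_2\ ,
$$
and the case $y_2=3y_1$ is symmetric. Each of these inequalities contradicts the validity of \eqref{omega} just before $T$. So the solution stays in $\Omega$.

By Eq. \eqref{y}, $y_p\to\infty$. Hence $\tau_p\to\infty$, $z_p\to0$ and $\la\to0$. The limit set is thus a compact connected subset of the segment of equilibria $\{z_1=z_2=\la=0\}$.

\medskip
\noindent\emph{There is no limit.} Since $y_1/y_2$ stays between $1/3$ and $3$, we have $h_1(\tau_1)-h_2(\tau_2)\to0$. It follows that
\begin{equation}\label{ratio}
\tau_1/\tau_2=1+\tfrac16\sin(\log\tau_2)+o(1)\ .
\end{equation}
Suppose that $s_p\to\sigma_p$ for $p=1,2$. Then $\sigma_1+\sigma_2=0.02$. By Eq. \eqref{red}, $s_1\dot\tau_1-s_2\dot\tau_2=\dot s_2-\dot s_1$. Integrating, we get
$$
(\sigma_1+o(1))\,\tau_1-(\sigma_2+o(1))\,\tau_2=O(1)\ .
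$$
Divide by $\tau_2$ and let $t\to\infty$ along times at which the sine in Eq. \eqref{ratio} is $1$, and then along times at which it is $-1$. This gives $\frac76\sigma_1=\sigma_2=\frac56\sigma_1$. So $\sigma_1=\sigma_2=0$, a contradiction.
\end{proof}

\begin{rem}
Under \eqref{bnn} an inferior route empties only by dilution, which forces $\int\Phi_p\,dt=\infty$. The terms $-\Phi_ps_p$ in Eq. \eqref{red} then act as a slowly vanishing Tikhonov regularization, of the kind studied by Attouch and Cominetti \cite{AC}. They pull the flow towards the equilibrium which minimizes $\Phi_1s_1^2+\Phi_2s_2^2$. The costs \eqref{costs} are chosen so that this point never stops moving.
\end{rem}

\section{The proof of Theorem \ref{key}.}\label{proof}

We return to an arbitrary congestion game, and we fix $\theta\in(0,1)$ and an equilibrium $x^*$, with loads $v^*=Ax^*$.

\subsection{An estimate for each coordinate}

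For $x\in X$ put $z(x)=(Ax-v^*,\,x-x^*)\in\mathcal L$. The range $J_k$ of the coordinate $z_k$ on $X$ is a compact interval with $0\in J_k\subseteq[-d,d]$. Define $\beta_k:J_k\to\R$ by
$$
\beta_e(s)=\ell_e(v_e^*+s)-\ell_e(v_e^*)\ \text{ for a link }e\ ,\qquad
\beta_i(s)=g_i(x^*)\ \text{ for a route }i\ ,
$$
and let $B_k(s)=\int_0^s\beta_k$. Each $\beta_k$ is continuous and nondecreasing, and
\begin{equation}\label{sign}
s\,\beta_k(s)\ge0\qquad\text{for }s\in J_k\ .
\end{equation}
For a link this is the monotonicity of $\ell_e$. For a route, either $g_i(x^*)=0$, or else $x_i^*=0$ and $J_i\subseteq[0,d]$. Applying Eq. \eqref{gap} at $x^*$, we obtain, for $z=z(x)$ and every $\zeta=(A\xi,\xi)\in\mathcal L$,
\begin{equation}\label{split}
E(x)=\sum_{k=1}^MB_k(z_k)\qquad\text{and}\qquad\ip{c(x)}{\xi}=\sum_{k=1}^M\beta_k(z_k)\,\zeta_k\ .
\end{equation}

\begin{lem}\label{coord}
Let $x\in X$ and $z=z(x)$. For every $k$,
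$$
|z_k|^\theta\,|\beta_k(z_k)|\le\kappa^{1-\theta}\,n^{1+\theta}\,R_\theta(x)\ .
$$
\end{lem}

\begin{proof}
We may assume that $z_k\ne0$. By Theorem \ref{rock}, there is an elementary vector $\zeta=(A\xi,\xi)$ which conforms to $z$, is bounded by $z$ in modulus coordinatewise, and satisfies $|\zeta_k|\ge|z_k|/n$. By conformity and Eq. \eqref{sign}, all the terms of the second sum in Eq. \eqref{split} are nonnegative. Keeping only one of them, and using Eq. \eqref{gap}, we get
$$
|\beta_k(z_k)|\,|\zeta_k|\le\ip{c(x)}{\xi}\le\sum_i\,[\xi_i]_+\,g_i(x)\ .
$$
Now $[\xi_i]_+\le[x_i-x_i^*]_+\le x_i$, and $[\xi_i]_+\le\kappa|\zeta_k|$ by the definition of $\kappa$. Hence $[\xi_i]_+\le x_i^\theta\,(\kappa|\zeta_k|)^{1-\theta}$, and so
$$
|\beta_k(z_k)|\,|\zeta_k|^\theta\le n\,\kappa^{1-\theta}R_\theta(x)\ .
$$
The lemma follows from $|z_k|\le n|\zeta_k|$.
\end{proof}

\subsection{The construction of $\omega$}

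Fix an index $k$ and a sign $\pm$. Let $S\le d$ be the largest $s\ge0$ such that $\pm s\in J_k$, and put $b(s)=B_k(\pm s)$ for $s\in[0,S]$. Then $b(0)=0$, and $b'(s)=|\beta_k(\pm s)|$ is continuous and nondecreasing. Where $b(s)>0$ we have $b'(s)\ge b(s)/s>0$. So, for $0<u\le b(S)$, there is a unique $\sigma(u)\in(0,S]$ with $b(\sigma(u))=u$, and the function $\sigma$ is increasing and of class $C^1$. Define
$$
\psi_{k,\pm}(u)=\frac{1}{\sigma(u)^\theta\,b'(\sigma(u))}=\sigma(u)^{-\theta}\,\sigma'(u)\qquad\text{for }0<u\le b(S)\ ,
$$
and $\psi_{k,\pm}(u)=0$ for $u>b(S)$. The first expression shows that $\psi_{k,\pm}$ is nonincreasing on $(0,\infty)$. The second one shows that
\begin{equation}\label{int}
\int_0^\infty\psi_{k,\pm}(u)\,du\le\int_0^Ss^{-\theta}\,ds\le\frac{d^{1-\theta}}{1-\theta}\ .
\end{equation}
The cost functions do not appear in this bound.

\begin{proof}[Proof of Theorem \ref{key}]
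The function
$$
\omega(u)=\kappa^{1-\theta}\,n^{1+\theta}\sum_{k=1}^M\big(\psi_{k,+}(u/M)+\psi_{k,-}(u/M)\big)
$$
is nonincreasing, and item 2 follows from Eq. \eqref{int}.

To prove item 1, suppose that $E(x)>0$. By Eq. \eqref{split}, there is $k$ with $B_k(z_k)\ge E(x)/M$. Let $\pm$ be the sign of $z_k$. Then $\sigma(B_k(z_k))=|z_k|$, and Lemma \ref{coord} gives
$$
\psi_{k,\pm}\big(E(x)/M\big)\ge\psi_{k,\pm}\big(B_k(z_k)\big)=\frac1{|z_k|^\theta\,|\beta_k(z_k)|}
\ge\frac1{\kappa^{1-\theta}\,n^{1+\theta}\,R_\theta(x)}\ .
$$
Hence $\omega(E(x))\,R_\theta(x)\ge1$.

Finally, assume the hypothesis of item 3. Each of the functions $b$ either vanishes identically or satisfies $b(s)\ge C^{-1}s^{r+1}$ on $[0,S]$. For links this follows from \eqref{growth}, and for routes it holds because $b$ is linear. Thus $\sigma(u)\le Cu^{1/(r+1)}$. Since $b'(\sigma(u))\ge u/\sigma(u)$, we conclude that
$$
\psi_{k,\pm}(u)\le\sigma(u)^{1-\theta}/u\le C\,u^{\alpha-1}\qquad\text{for }0<u\le b(S)\ ,
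$$
which proves item 3.
\end{proof}

\end{document}
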